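\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sk}{\mathsf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\bar x}

\begin{document}
\title[Extreme contact discontinuities]{Nonlinear stability of extreme contact discontinuities for multi-dimensional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
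\subjclass[2020]{35L65, 35L67, 35R35, 35Q31, 35Q60}
\keywords{contact discontinuity, free boundary, generalized Riemann problem, Chaplygin gas, Born--Infeld equations}

\begin{abstract}
This article concerns contact discontinuities of symmetrizable conservation laws in several space dimensions. Shocks and rarefaction waves have a stability theory for general systems, whereas contact discontinuities have been treated one model at a time. We settle the problem for the extreme (fastest or slowest) fields of constant multiplicity. Curved contact discontinuities of any amplitude exist locally in time, are unique, and depend continuously on smooth compatible data. No spectral condition is needed, because the front obeys a closed evolution equation and the trace behind it is transported along rays. We also solve the generalized Riemann problem for the Born--Infeld equations, timelike minimal surfaces and the irrotational Chaplygin gas. A jump of any size across a curved surface, with no higher order compatibility, splits into two fronts precisely when the one-dimensional wave speeds are in the right order.
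\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
We study the system
\begin{equation}\label{cl}
\p_tu+\sum_{j=1}^d\p_jf_j(u)=0,\qquad x=(y,x_d)\in\T^{d-1}\times\R,\quad d\ge2,
\end{equation}
where $u$ takes values in an open set $\cU\subset\R^N$ and the fluxes are smooth. Write $A_j=Df_j$, $f(u,\xi)=\sum\xi_jf_j(u)$ and $A(u,\xi)=\sum\xi_jA_j(u)$. We make two assumptions.
\begin{itemize}
\item[(H1)] There is a smooth symmetric positive definite matrix $S(u)$ such that every $SA_j$ is symmetric.
\item[(H2)] On an open set $\cO\subset\cU\times\R^d$, the largest eigenvalue $\lambda(u,\xi)$ of $A(u,\xi)$ has constant multiplicity $m$ and is linearly degenerate: $d_u\lambda\cdot r=0$ for all $r\in K(u,\xi):=\ker(A-\lambda)$.
\end{itemize}
The reflection $x\mapsto-x$ reduces the smallest eigenvalue to this case. For fixed $\xi$, the spaces $K(\cdot,\xi)$ are tangent to a foliation of $\{u:(u,\xi)\in\cO\}$. We set
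\[
\cC=\{(u,v,\xi):\ u\text{ and }v\text{ lie on the same leaf of }K(\cdot,\xi)\}.
\]

Let a solution be smooth on each side of a front $\{x_d=\vp(t,y)\}$. Denote by $u^+$ the state ahead ($x_d>\vp$), by $u^-$ the state behind, and put $\nu=(-\nabla\vp,1)$. The Rankine--Hugoniot conditions are
\begin{equation}\label{rh}
f(u^+,\nu)-\p_t\vp\,u^+=f(u^-,\nu)-\p_t\vp\,u^-.
\end{equation}
We speak of a \emph{contact solution} if, on the front,
\begin{equation}\label{contact}
(u^+,u^-,\nu)\in\cC,\qquad \p_t\vp=\lambda(u^+,\nu).
\end{equation}
These relations imply \eqref{rh}, by Lemma \ref{lem:C}. The jump may be large, and it may vanish on part of the front.

The basic example is the Chaplygin gas,
\begin{equation}\label{chap}
\p_t\rho+\nabla\cdot(\rho\bv)=0,\qquad \p_t(\rho\bv)+\nabla\cdot(\rho\bv\otimes\bv)-\nabla\rho^{-1}=0.
\end{equation}
Here $\lambda=\bv\cdot\xi+|\xi|/\rho$, and the leaves are the curves $\bv+\xi/(\rho|\xi|)=\mathrm{const}$. Thus its acoustic ``shocks'' are contact discontinuities.

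We also consider two systems that have only two wave speeds. Their unknown is a $p$-form $F$ on space-time, with $x^0=t$.
\begin{itemize}
\item \emph{Born--Infeld equations} ($p=2$). Let $\eta=\mathrm{diag}(-1,1,\dots,1)$ and $E=\eta+F$. The state $F$ is admissible if $\Delta:=-\det E>0$. Split $E^{-1}=G+\theta$ into symmetric and antisymmetric parts and put $H=\sqrt\Delta\,\theta$. The equations are
\begin{equation}\label{bi}
dF=0,\qquad \p_\alpha H^{\alpha\beta}=0.
\end{equation}
\item \emph{Irrotational Chaplygin gas} ($p=1$). An admissible state is $F=\frac12(\rho^{-2}-|\bv|^2)\,dt+\bv\cdot dx$ with $\rho>0$. Put $H=(\rho,\rho\bv)$ and $G(\xi,\xi)=-(\xi_0+\bv\cdot\xi')^2+\rho^{-2}|\xi'|^2$ for $\xi=(\xi_0,\xi')$. The equations are
\begin{equation}\label{pot}
dF=0,\qquad \p_\alpha H^\alpha=0.
\end{equation}
\end{itemize}

We prove that the free boundary problem \eqref{cl}, \eqref{contact} is well posed in $C^\infty$ under (H1)--(H2) alone. For \eqref{bi} and \eqref{pot} we resolve a general initial jump across a curved surface. The theorems are stated in Section \ref{sec:main}.

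\subsection{History and related works}
For general systems, uniformly stable shock fronts were constructed by Majda \cite{Ma}, weak shocks by Francheteau and M\'etivier \cite{FM}, and rarefaction waves by Alinhac \cite{Al}. No comparable theory is available for contact discontinuities; see the survey \cite{CW}. The nonlinear stability theorems concern particular interfaces without mass flux, such as supersonic vortex sheets in two dimensions \cite{CS}, current-vortex sheets \cite{Tr} and MHD contact discontinuities \cite{WX}. Harabetian \cite{Ha} resolved piecewise analytic data for a wide class of systems by convergent series. That result does not give stability: it also applies to three-dimensional vortex sheets, which are violently unstable. For smooth data, generalized Riemann problems built from shocks, rarefactions and vortex sheets are treated in \cite{Me,CL,JL}.

The jump relations of the Born--Infeld equations go back to Boillat \cite{Bo}. For their hyperbolic structure and plane waves see Brenier \cite{Br} and Serre \cite{Se1}, and for the metric $G$ see \cite{GH}. For the Chaplygin gas, Serre \cite{Se2} and Chen and Qu \cite{CQ} constructed two-dimensional self-similar solutions. The low regularity theory of timelike minimal surfaces \cite{AIT,MR} requires continuous tangent planes, so it excludes the creases considered here. We know of no earlier construction, for these equations, of curved discontinuities from general piecewise smooth data.

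Our argument has three parts.
\begin{itemize}
\item An extreme contact front is characteristic for the state ahead, and no signal from behind can cross it. It therefore solves a closed Hamilton--Jacobi equation. This is familiar for the leading edge of a continuous wave, and here it holds for jumps of any size.
\item The jump conditions fix the trace behind the front only up to a leaf. The remaining components, and all normal derivatives, solve transport equations along the rays, as in Lax's geometric optics \cite{La}.
\item What is left is a characteristic boundary value problem, of the kind studied in \cite{Gu,Sec}. We reduce it to a Cauchy problem by Rendall's method \cite{Re}; a reduction of this type is also used in \cite{JL}. For the Riemann problem, the constraints are propagated by a Dirac--K\"ahler operator.
\end{itemize}
Intermediate fields are not covered, and vortex sheets show that the theorem is false for them in general. We do not seek the optimal number of derivatives. Uniqueness is proved among piecewise smooth solutions; among admissible weak solutions it fails for some Riemann data of \eqref{chap} \cite{BKM}.

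Section \ref{sec:pre} contains the algebra of the jumps. Section \ref{sec:main} derives the equations on the front and states the results. Sections \ref{sec:ahead} and \ref{sec:behind} construct the two sides of a contact solution, and Section \ref{sec:riem} treats the Riemann problem. The appendix collects the facts on smooth solutions that we use.

\section{Preliminaries}\label{sec:pre}

\subsection{Linearly degenerate fields}
Let $\Pi$ be the spectral projector of $A$ onto $K$. Define $R$ by $R\Pi=\Pi R=0$ and $R(A-\lambda)=I-\Pi$. The functions $\lambda,\Pi,R$ are smooth on $\cO$. Differentiating $(A-\lambda)\Pi=0$ in any direction $\delta$ of $(u,\xi)$ gives
\begin{equation}\label{lax}
\Pi(\delta A)\Pi=(\delta\lambda)\Pi.
\end{equation}
Since $\lambda$ is the largest eigenvalue,
\begin{equation}\label{sign}
S(u)\big(A(u,\xi)-\lambda(u,\xi)\big)\le0.
\end{equation}

\begin{lem}\label{lem:C}
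The leaves are the connected components of the level sets in $u$ of $\Psi(u,\xi)=(\lambda,\ f(u,\xi)-\lambda u)$. The set $\cC$ is an embedded submanifold, and $(u,v,\xi)\mapsto(u,\xi)$ is a submersion from $\cC$ onto $\cO$ with fibres of dimension $m$.
\end{lem}

\begin{proof}
We have $d_u\Psi\cdot r=(d_u\lambda\cdot r,\ (A-\lambda)r-(d_u\lambda\cdot r)u)$. By (H2), $\ker d_u\Psi=K$, which proves the first claim.

Fix $(u_*,v_*,\xi_*)\in\cC$. The vector fields $\Pi(\cdot,\xi)e$, $e\in\R^N$, span $K$. Hence a finite composition $\Theta(\cdot,\xi)$ of their flows takes $u_*$ to $v_*$ when $\xi=\xi_*$. The map $\Theta$ is smooth near $(u_*,\xi_*)$ and keeps every point on its leaf. By the constant rank theorem, there is a map $\zeta(v,\xi)\in\R^{N-m}$ near $(v_*,\xi_*)$, submersive in $v$, whose level sets in $v$ are connected and agree locally with those of $\Psi$. Near $(u_*,v_*,\xi_*)$, the set $\cC$ is then given by $\zeta(v,\xi)=\zeta(\Theta(u,\xi),\xi)$. Indeed, membership in $\cC$ gives $\Psi(v,\xi)=\Psi(\Theta(u,\xi),\xi)$ and hence this equation. Conversely, the equation puts $v$ on the leaf of $\Theta(u,\xi)$, which is the leaf of $u$.
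\end{proof}

\subsection{The two-speed systems}
For the Born--Infeld equations,
\[
\delta\sqrt\Delta=\tfrac12\sqrt\Delta\,\theta^{\beta\alpha}\delta F_{\alpha\beta},\qquad \delta\theta=-G\,\delta F\,G-\theta\,\delta F\,\theta.
\]
Collecting the terms quadratic in $\theta$, we find for every covector $\xi$ that
\begin{equation}\label{dH}
\xi_\alpha\delta H^{\alpha\beta}=-\sqrt\Delta\Big(G^{\beta\gamma}(\iota_{G\xi}\delta F)_\gamma+\tfrac12\theta^{\alpha\beta}\theta^{\gamma\mu}(\xi\wedge\delta F)_{\alpha\gamma\mu}\Big).
\end{equation}
For every $3$-form $Z$, antisymmetry gives
\begin{equation}\label{tt}
\theta^{\beta\alpha}\theta^{\gamma\mu}(\xi\wedge Z)_{\beta\alpha\gamma\mu}=4\,\theta^{\beta\alpha}\theta^{\gamma\mu}\xi_\beta Z_{\alpha\gamma\mu}.
\end{equation}
For the Chaplygin gas, $\delta\rho=-\rho^3(\delta F_0+\bv\cdot\delta\bv)$, and so
\begin{equation}\label{dHc}
\xi_\alpha\delta H^\alpha=\rho^3\,\iota_{G\xi}\delta F.
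\end{equation}

The \emph{constraints} of these systems are the equations without time derivatives: the spatial part of $F$ is closed and, for \eqref{bi}, $\p_\alpha H^{\alpha0}=0$.

\begin{lem}\label{lem:alg}
In both systems $G$ is Lorentzian and $G^{00}<0$. Fix a unit vector $n\in\R^d$. Let $\sigma_-<\sigma_+$ be the values of $\sigma$ for which $-\sigma\,dt+n\cdot dx$ is null, and call these covectors $\nu_\pm$. The admissible states have a smooth parametrization $(\kappa,\chi_-,\chi_+)$ with the following properties.
\begin{enumerate}
\item The speed $\sigma_\pm$ is a component of $\chi_\pm$. For fixed $\kappa$, the only restriction linking $\chi_-$ and $\chi_+$ is $\sigma_-<\sigma_+$.
\item The jump conditions of the constraints across a surface with normal $n$ say that $\kappa$ is continuous.
\item The restriction of $F$ to $\ker\nu_\pm$, the flux $H\nu_\pm$, and the direction of $G\nu_\pm$ depend only on $(\kappa,\chi_\pm)$. Moreover $dt(G\nu_\pm)\ne0$.
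\item Call a level set of $(\kappa,\chi_\pm)$ a $\pm$\,\emph{leaf}. Its tangent space consists of the $p$-forms annihilated by both $\nu_\pm\wedge$ and $\iota_{G\nu_\pm}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Chaplygin gas.} Let $\kappa$ be the part of $\bv$ orthogonal to $n$, and let $\chi_\pm=\sigma_\pm=\bv\cdot n\pm\rho^{-1}$. Then
\[
F(\p_t+\sigma_\pm n)=\tfrac12(\sigma_\pm^2-|\kappa|^2),\quad H\nu_\pm=\mp1,\quad G\nu_\pm=\pm\rho^{-1}(1,\kappa+\sigma_\pm n).
\]
This gives (1)--(3). A leaf is a curve tangent to $\nu_\pm$, which gives (4).

\emph{Born--Infeld equations.} We have $G=E^{-1}\eta E^{-\top}$. Also $G^{00}=-\Delta^{-1}\det(E_{ij})_{i,j\ge1}<0$. Choose orthonormal coordinates with $x^1$ along $n$. In this proof $a,b\in\{0,1\}$ and $B,C\in\{2,\dots,d\}$. Put $\sk=(\delta_{BC}+F_{BC})$ and $F_a=(F_{aB})_B$. The form $\psi\cdot\sk^{-1}\psi$ is positive definite. The Schur complement of $\sk$ in $E$ is
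\[
e_{ab}=\eta_{ab}+F_{ab}+F_a\cdot\sk^{-1}F_b.
\]
Let $g$ be its symmetric part and $\varepsilon=\frac12(e_{01}-e_{10})$. Then $g_{11}\ge1$ and $\Delta=(-\det g-\varepsilon^2)\det\sk$. So $F$ is admissible exactly when $-\det g=\omega^2$ with $\omega>|\varepsilon|$. Set $\tau=\varepsilon/\omega$.

The $(a,b)$ block of $E^{-1}$ is $e^{-1}$. Hence the null vectors of $g$ are $\ell_\pm=(1,\sigma_\pm)$, and $\sigma_\pm=(-g_{01}\pm\omega)/g_{11}$. With $\psi_\pm=F_0+\sigma_\pm F_1$, nullity reads
\begin{equation}\label{ell}
\sigma_\pm^2+\psi_\pm\cdot\sk^{-1}\psi_\pm=1.
\end{equation}
Take $\kappa=(\sk,\tau)$ and $\chi_\pm=(\sigma_\pm,\psi_\pm)$. Conversely, let $\sk$ and $|\tau|<1$ be given, together with two points of the ellipsoid \eqref{ell} such that $\sigma_-<\sigma_+$. They determine $F_0$ and $F_1$, then an indefinite $g$, then $\varepsilon=\tau\omega$, and finally $F_{01}$. This proves (1).

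From $e\ell_\pm=(\pm\omega-\varepsilon)\nu_\pm$ we get $E(\ell_\pm,\sk^{-1}\psi_\pm)=(\pm\omega-\varepsilon)\nu_\pm$. Applying this to $F$ and to $-F$ yields
\[
\sqrt\Delta\,E^{-1}\nu_\pm=\frac{\beta}{\pm1-\tau}(\ell_\pm,\sk^{-1}\psi_\pm),\qquad
\sqrt\Delta\,E^{-\top}\nu_\pm=\frac{\beta}{\pm1+\tau}(\ell_\pm,-\sk^{-\top}\psi_\pm),
\]
where $\beta=((1-\tau^2)\det\sk)^{1/2}$. The half sum is $\sqrt\Delta\,G\nu_\pm$ and the half difference is $H\nu_\pm$. The restriction of $F$ to $\ker\nu_\pm$ is given by $(\sk,\psi_\pm)$. This proves (3). In particular $H^{01}=\tau(1-\tau^2)^{-1/2}(\det\sk)^{1/2}$. The constraints require the continuity of $\sk$ and $H^{01}$, so (2) follows.

By (3), a variation tangent to a leaf satisfies $\nu_\pm\wedge\delta F=0$ and $\delta H\,\nu_\pm=0$. Then \eqref{dH} gives $\iota_{G\nu_\pm}\delta F=0$. The forms with these properties are $\nu_\pm\wedge\varpi$ with $\varpi(G\nu_\pm)=0$. They make up a space of dimension $d-1$, which is the dimension of the leaf.
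\end{proof}

By (3), two states on the same $\pm$\,leaf satisfy the jump conditions of \eqref{bi} or \eqref{pot} across a front with normal $n$ and speed $\sigma_\pm$. For the Chaplygin gas they also satisfy those of \eqref{chap}.

\subsection{Notations}
Points of a front are labelled by $\bx=(t,y)$. Repeated indices are summed, with $j\in\{1,\dots,d-1\}$, $a\in\{0,\dots,d-1\}$ and Greek indices in $\{0,\dots,d\}$. We write $O(w)$ for a bounded matrix times $w$; in Section \ref{sec:riem} this matrix is smooth.

A \emph{state} on a half-space is a constant plus an $H^\infty$ function, such that its values and the constant are admissible (for \eqref{cl}, they lie in $\cU$). States carry the topology of the constant and of all Sobolev norms. Solutions are smooth in time with values in this class.

A state on $\{z>0\}$ extends to a state on the whole space. To see this, take Seeley's linear extension, which is admissible on some $\{z\ge-\delta\}$. Compose it with a smooth function of $z$ that is at least $-\delta$, equals $z$ for $z\ge0$, and equals $-z$ for $z\le-1$. Near a given state, this extension depends continuously on the state. The same holds for $\{z<0\}$.

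\section{Reformulation and main results}\label{sec:main}

\subsection{Evolution of the front $\vp$}
In the variable $z=x_d-\vp(t,y)$, system \eqref{cl} becomes
\begin{equation}\label{flat}
\cL(u,\vp):=\p_tu+A_j(u)\p_ju+M(u)\p_zu=0,\qquad M(u)=A(u,\nu)-\p_t\vp.
\end{equation}
A \emph{datum} is a triple $(\vp_0,u_0^+,u_0^-)$, where $\vp_0\in C^\infty(\T^{d-1})$ and $u_0^\pm$ are states on $\{\pm z>0\}$. If $u^+$ is the restriction of a smooth solution $\tilde u(t,x)$ of \eqref{cl}, then \eqref{contact} gives
\begin{equation}\label{hj}
\p_t\vp=\lambda\big(\tilde u(t,y,\vp),(-\nabla\vp,1)\big).
\end{equation}
We will see that $\tilde u$ can be found before $\vp$.

\subsection{Evolution of the trace of $u^-$}
Let $v=u^-|_{z=0}$. In this subsection and the next, all matrices are evaluated at $(v,\nu)$, so that $M=A-\lambda$. Put
\[
\cT=\p_t+A_j\p_j,\qquad c_j=\p_{\xi_j}\lambda,\qquad X=\p_t+c_j\p_j.
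\]
The integral curves of $X$ are the rays. Applying $\Pi$ to \eqref{flat} removes the normal derivative:
\begin{equation}\label{proj}
\Pi\,\cT v=0.
\end{equation}
Differentiating \eqref{rh} along the front gives $M\p_av=h_a(\bx,v)$, where
\[
h_a(\bx,v)=\p_a\big(f(u^+,\nu)-\p_t\vp\,u^+\big)-f(v,\p_a\nu)+(\p_a\p_t\vp)v.
\]
Hence $(I-\Pi)\p_av=Rh_a$. By \eqref{lax}, $\Pi A_j\Pi=c_j\Pi$, so $\Pi\cT v=\Pi Xv+\Pi A_jRh_j$. Under \eqref{contact}, equation \eqref{proj} is therefore equivalent to
\begin{equation}\label{trace}
Xv=V(\bx,v):=R(h_0+c_jh_j)-\Pi A_jRh_j.
\end{equation}

\subsection{Evolution of the normal derivatives}
Let $v_l=\p_z^lu^-|_{z=0}$, so that $v_0=v$. Applying $\p_z^l$ to \eqref{flat} at $z=0$, we obtain
\begin{equation}\label{hier}
Mv_{l+1}+\cT v_l+Q_l=0,\qquad l\ge0.
\end{equation}
Here $Q_0=0$ and $Q_1=(dA_j\cdot v_1)\p_jv_0+(d_uA\cdot v_1)v_1$. For $l\ge2$, $Q_l$ is affine in $v_l$, with coefficients depending on $v_0,\dots,v_{l-1}$ and their first derivatives. Equation \eqref{hier} splits into
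\begin{align}
(I-\Pi)v_{l+1}&=-R(\cT v_l+Q_l),\label{alg}\\
\Pi(\cT v_l+Q_l)&=0.\label{tr}
\end{align}

Let $l\ge1$ and $w=\Pi v_l$. The part $(I-\Pi)v_l$ is known from the lower orders. Since $\p_aw=\Pi\p_aw+(\p_a\Pi)w$, we have $\Pi\cT w=\Pi Xw+O(w)$. The only term of \eqref{tr} that could be nonlinear in $w$ occurs for $l=1$. By \eqref{lax} and (H2), it equals
\[
\Pi(d_uA\cdot w)w=(d_u\lambda\cdot w)w=0.
\]
Thus \eqref{tr} is a \emph{linear} inhomogeneous differential equation along the rays, for a section $w$ of the bundle $K$.

\subsection{Compatibility conditions}
We call a datum \emph{compatible} if $(u_0^+,u_0^-,\nu_0)\in\cC$ on $z=0$, and \eqref{alg} holds at $t=0$ for all $l\ge0$ with $v_l=\p_z^lu_0^-|_{z=0}$. The time derivatives in these relations are computed recursively from \eqref{flat} for $u^+$, from $\p_t\vp=\lambda(u^+,\nu)$, and from \eqref{trace}, \eqref{alg}, \eqref{tr}.

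These conditions involve only the Taylor series of the data on the front, and they are necessary for a smooth contact solution. Their derivation is formal, so they hold whenever the problem has a formal power series solution in $t$.

\begin{rem}\label{rem:data}
The conditions leave free $\vp_0$, $u_0^+$, the position of $v_0$ on its leaf, and all $\Pi v_l$ with $l\ge1$. The other components depend continuously on these. The map sending a function to its normal Taylor coefficients is a continuous surjection of Fr\'echet spaces by Borel's lemma, so it is open. Consequently, every small perturbation of the free quantities of a compatible datum is realized by a nearby compatible datum.
\end{rem}

\subsection{Main results}

\begin{thm}\label{thm1}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item Every compatible datum gives rise to a contact solution on some interval $[0,T]$, $T>0$. Contact solutions are uniquely determined by their data.
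\item Suppose that the solution with datum $D$ exists on $[0,T]$. Then so does the solution for every compatible datum near $D$, and it depends continuously on the datum.
\end{enumerate}
\end{thm}

In particular, every planar discontinuity with $(\bar u^+,\bar u^-,e_d)\in\cC$ is nonlinearly stable on each finite time interval. The next result shows that finite time cannot be avoided, and gives the lifespan of weak fronts.

\begin{cor}\label{cor:life}
Let $u_0^+\equiv\bar u$ be constant and let $\vp_0$ be non-constant, with $(\bar u,\nu_0)\in\cO$. Put $\Lambda(q)=\lambda(\bar u,(-q,1))$ and suppose that $\Lambda''(\nabla\vp_0)>0$ everywhere, as holds for \eqref{chap}. Let $\mu$ be the maximum over $y$ of the largest eigenvalue of $\Lambda''(\nabla\vp_0)\nabla^2\vp_0$. Then $\mu>0$, and the lifespan of any contact solution is at most $1/\mu$. It tends to $1/\mu$ as $u_0^-\to\bar u$ through compatible data.
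\end{cor}

For \eqref{bi} and \eqref{pot}, let $\Gamma_0=\{t=0,\ x_d=\vp_0(y)\}$. Let $F_0^L$ and $F_0^R$ be states on $\{x_d<\vp_0\}$ and $\{x_d>\vp_0\}$. Unit normals point towards increasing $x_d$. A \emph{two-front solution} has smooth fronts $\Sigma^\pm=\{x_d=\vp^\pm\}$ issuing from $\Gamma_0$, with $\p_t\vp^-<\p_t\vp^+$ at $t=0$ and $\vp^-<\vp^+$ for $t>0$. It is a classical solution, smooth up to the boundary, in each of the three regions. Its two traces on $\Sigma^\pm$ lie on one $\pm$\,leaf, and $\Sigma^\pm$ moves with normal speed $\sigma_\pm$. It is thus a weak solution.

\begin{thm}\label{thm2}
Suppose that the datum $(F_0^L,F_0^R)$ satisfies the constraints in the sense of distributions. A two-front solution of \eqref{bi}, or of \eqref{pot}, exists for a short time if and only if
\begin{equation}\label{order}
\sigma_-(F_0^L)<\sigma_+(F_0^R)\qquad\text{on }\Gamma_0.
\end{equation}
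In that case, for some $T>0$ there is such a solution on $[0,T]$, and every other one agrees with it on their common time interval.
\end{thm}

Condition \eqref{order} always holds for small jumps. For the Chaplygin gas it reads $(\bv^L-\bv^R)\cdot n<1/\rho^L+1/\rho^R$.

\begin{cor}\label{cor:mem}
The conclusions of Theorem \ref{thm2} hold for timelike minimal graphs $\phi=(\phi^I)$ of any codimension,
\[
\p_\alpha\big(\sqrt{-\det g}\,g^{\alpha\beta}\p_\beta\phi^I\big)=0,\qquad g_{\alpha\beta}=\eta_{\alpha\beta}+\p_\alpha\phi\cdot\p_\beta\phi.
\]
Here $\phi|_{t=0}$ is continuous, $d\phi$ is a state with $\det g<0$ on each side of $\Gamma_0$, and $\sigma_\pm$ are the characteristic speeds of $g$.
\end{cor}

\section{The front and the state ahead}\label{sec:ahead}

\begin{lem}\label{lem:en}
Let $\vp$ be smooth. Let $u,u'$ be $C^1$ on a half-space $\{\pm z\ge0\}$, with bounded derivatives and values in a compact subset of $\cU$, and let $u-u'\in C_tH^1\cap C^1_tL^2$. Assume that $\cL(u,\vp)=\cL(u',\vp)$ and that $u=u'$ at $t=0$. Then $u=u'$ in each of the following cases:
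\begin{enumerate}
\item the half-space is $\{z\ge0\}$ and $\p_t\vp=\lambda(u,\nu)$ on $z=0$;
\item the half-space is $\{z\le0\}$ and $u=u'$ on $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $e=u-u'$ solves $\p_te+A_j(u)\p_je+M(u)\p_ze=O(e)$. Hence
\[
\frac{d}{dt}\int_{\pm z>0}S(u)e\cdot e\le C\|e\|_{L^2}^2\pm\int_{z=0}S(u)M(u)e\cdot e.
\]
The boundary term is nonpositive in case (1) by \eqref{sign}, and zero in case (2). Gronwall's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:ahead}
Let $D$ be compatible. There is $T>0$ such that, for every compatible datum near $D$, there are functions $\vp$, $u^+$ and $v_l$ $(l\ge0)$ on $[0,T]$ with these properties:
\begin{enumerate}
\item $\cL(u^+,\vp)=0$ for $z>0$, the relations \eqref{contact} hold with $v_0$ in place of $u^-$, and \eqref{hier} holds for all $l$;
\item at $t=0$ they equal $\vp_0$, $u_0^+$ and $\p_z^lu_0^-|_{z=0}$;
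\item they depend continuously on the datum.
\end{enumerate}
Any contact solution with the same datum has this front, this state ahead, and these normal derivatives behind, on the common time interval.
\end{prop}

\begin{proof}
Extend $u_0^+$ across the initial front, and let $\tilde u$ be the corresponding smooth solution of \eqref{cl} (Lemma \ref{lem:cauchy}). Solve \eqref{hj} by characteristics, and let $u^+$ be the restriction of $\tilde u$ to $x_d\ge\vp$. Both steps work for a locally uniform time and are continuous in the datum.

To construct $v_0$, consider
\[
\cM=\{(\bx,v):\ (u^+(\bx,0),v,\nu(\bx))\in\cC\}.
\]
By Lemma \ref{lem:C}, this is a manifold of dimension $d+m$, on which \eqref{rh} holds with $v$ in place of $u^-$. So its tangent vectors $(\dot{\bx},\dot v)$ satisfy
\[
(I-\Pi)\dot v=\dot{\bx}^aRh_a.
\]
This equation also defines a space of dimension $d+m$, and hence characterizes the tangent space. The vector field $(1,c_j,V)$ satisfies it, so it is tangent to $\cM$.

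Flow the graph of $u_0^-|_{z=0}$ along this field. Being embedded, $\cC$ is closed in a neighbourhood of any compact subset of $\cC$. Therefore the integral curves stay in $\cM$ for a locally uniform time. For a locally uniform time they also form the graph of a smooth function $v_0$, which depends continuously on the datum. It satisfies \eqref{contact} and \eqref{trace}, hence \eqref{proj}. This fixes $T$.

Now define $v_1,v_2,\dots$ successively by \eqref{alg} and \eqref{tr}, with $\Pi v_l=\Pi\p_z^lu_0^-$ at $t=0$. The equations are linear, so all $v_l$ exist on $[0,T]$ and depend continuously on the datum. By induction, compatibility gives $v_l=\p_z^lu_0^-$ at $t=0$.

Finally, take any contact solution with the same datum. By Lemma \ref{lem:en}(1), it equals $\tilde u$ ahead of its own front. That front then solves \eqref{hj}, so it is $\vp$. The traces behind solve \eqref{trace}, \eqref{alg} and \eqref{tr}, so they are the $v_l$.
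\end{proof}

\section{The state behind the front}\label{sec:behind}

\begin{prop}\label{prop:behind}
In Proposition \ref{prop:ahead}, after decreasing $T$ and the neighbourhood of $D$, there is a unique smooth solution of
\[
\cL(u^-,\vp)=0\ \text{ for }z<0,\qquad u^-|_{z=0}=v_0,\qquad u^-|_{t=0}=u_0^-
\]
on $[0,T]$. It depends continuously on the datum.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{lem:en}(2). Extend $u_0^-$ to a state $\hat u_0$ on the whole space. Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and equal $1$ near $0$. For $k\ge k_0$, where $k_0>d/2+1$ is a fixed integer, put
\[
U_k=\hat u_0(y,z)+\chi(z/\delta_k)\sum_{l=0}^k\frac{z^l}{l!}\big(v_l(t,y)-v_l(0,y)\big).
\]
Choose first $T$, independently of $k$, and then $\delta_k$, so small that $U_k$ takes values in a fixed compact subset of $\cU$. The number $\delta_k$ can be kept fixed near any given datum.

We have $\p_z^lU_k=v_l$ on $z=0$ for $l\le k$. By \eqref{hier}, $\cL(U_k,\vp)=O(z^k)$ there. Hence
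\[
g_k=\mathbf 1_{\{z>0\}}\cL(U_k,\vp)\in C([0,T];H^k).
\]
Let $u_k$ solve the Cauchy problem on the whole space
\[
\cL(u_k,\vp)=g_k,\qquad u_k|_{t=0}=\hat u_0.
\]
On $z=0$ we have $\lambda(U_k,\nu)=\lambda(v_0,\nu)=\p_t\vp$. Lemma \ref{lem:en}(1) therefore gives $u_k=U_k$ for $z\ge0$, as long as $u_k$ exists. In particular, $u_k$ has the trace $v_0$ and solves the required problem for $z<0$.

Decrease $T$ so that $u_{k_0}$ exists on $[0,T]$, with uniform bounds, for all data near $D$. Let $k>k_0$. Then $u_k=u_{k_0}$ for $z\le0$ by Lemma \ref{lem:en}(2), while $u_k=U_k$ for $z\ge0$. So $u_k$ stays in a compact subset of $\cU$, with a Lipschitz bound that is locally uniform in the datum. By Lemma \ref{lem:cauchy}, it exists on all of $[0,T]$ in $H^k$ and depends continuously on the datum in $H^{k-1}$. Thus $u^-=u_{k_0}|_{z\le0}$ has the stated properties in every Sobolev norm. Its time derivatives are given by the equation.
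\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The two propositions give local existence and uniqueness. Every time slice of a contact solution is a compatible datum, so uniqueness propagates in time. This proves (1).

For (2), the slices of the given solution on $[0,T]$ form a compact set of compatible data. Cover it by finitely many neighbourhoods from Proposition \ref{prop:behind}, and let $T_1$ be the least of their existence times. On the union of these neighbourhoods, the solution map is defined and continuous up to time $T_1$. Compose it finitely many times. The pieces join smoothly, because the equations determine all time derivatives.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:life}]
A non-constant periodic function is not concave, so $\mu>0$. By Lemma \ref{lem:en}(1), $u^+\equiv\bar u$, and hence $\p_t\vp=\Lambda(\nabla\vp)$. The gradient is constant along $y(t)=y-t\Lambda'(\nabla\vp_0(y))$. Therefore
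\[
\nabla^2\vp(t,y(t))\big(I-t\Lambda''(\nabla\vp_0)\nabla^2\vp_0\big)=\nabla^2\vp_0.
\]
At $t=1/\mu$, apply this to an eigenvector for $\mu$. The left side vanishes and the right side does not, which gives the upper bound.

For $T<1/\mu$, the maps $y\mapsto y(t)$ are diffeomorphisms on $[0,T]$, so $\vp$ is smooth there. Then $(\vp,\bar u,\bar u)$ is a contact solution with zero jump, and Theorem \ref{thm1}(2) applies to it. Nearby compatible data with a nonzero jump exist by Remark \ref{rem:data}.
\end{proof}

\section{The generalized Riemann problem}\label{sec:riem}

The necessity of \eqref{order} is immediate, since its two sides are the initial speeds of the fronts. We assume \eqref{order} from now on.

\subsection{The reduced system}
On differential forms of all degrees, define
\[
\fc(\xi)=\xi\wedge{}+\iota_{G\xi},\qquad \cD=\fc(dx^\alpha)\p_\alpha.
\]
Here $G=G(F)$, and derivatives act on Cartesian components. We have
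\begin{equation}\label{cliff}
\fc(\xi)\fc(\zeta)+\fc(\zeta)\fc(\xi)=2G(\xi,\zeta).
\end{equation}
Write $\Phi=\cD F=J+Z$, where $J$ has degree $p-1$ and $Z=dF$. By \eqref{dH} and \eqref{dHc},
\begin{equation}\label{divH}
\p_\alpha H^{\alpha\beta}=-\sqrt\Delta\big(G^{\beta\gamma}J_\gamma+\tfrac12\theta^{\alpha\beta}\theta^{\gamma\mu}Z_{\alpha\gamma\mu}\big),\qquad\text{respectively}\quad \p_\alpha H^\alpha=\rho^3J.
\end{equation}
So a smooth $F$ solves \eqref{bi} or \eqref{pot} if and only if $\Phi=0$. Let $W(F)$ be the part of degree $p$ of $\cD\Phi$. By \eqref{cliff},
\[
W(F)=G^{\alpha\beta}(F)\p_\alpha\p_\beta F+Q(F,\p F)
\]
with $Q$ smooth.

\begin{lem}\label{lem:prop}
If $W(F)=0$, then $\cD\Phi=O(\Phi)$ and $G^{\alpha\beta}\p_\alpha\p_\beta\Phi=O(\Phi,\p\Phi)$.
\end{lem}

\begin{proof}
The part of $\cD\Phi$ of degree $p+2$ is $dZ=0$. The part of degree $p-2$ occurs only for $p=2$, where it equals $G^{\beta\gamma}\p_\beta J_\gamma$. Apply $\p_\beta$ to \eqref{divH}. The left side vanishes because $H$ is antisymmetric. The term containing $\p Z$ vanishes by \eqref{tt} and $dZ=0$. Hence $G^{\beta\gamma}\p_\beta J_\gamma=O(\Phi)$. This proves the first relation. Applying $\cD$ to it gives the second.
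\end{proof}

\subsection{The outer states and the fronts}
On $\{x_d\ge\vp_0\}$ we choose $\p_tF|_{t=0}$ so that $\Phi=0$ at $t=0$. The time derivatives of the spatial components of $F$ are fixed by requiring the components of $Z$ containing $dt$ to vanish. The rest of $Z$ vanishes by the constraint. Since $G^{00}\ne0$, the remaining time derivatives can be chosen to cancel $J$ if $p=1$, and the spatial components of $J$ if $p=2$. In the latter case, the constraint $\p_\alpha H^{\alpha0}=0$ and \eqref{divH} give $G^{00}J_0=0$ as well.

Extend these Cauchy data across $\Gamma_0$, and let $F^R$ be the smooth solution of $W(F)=0$. Define $\vp^+$ by the Hamilton--Jacobi equation
\begin{equation}\label{hj2}
\p_t\vp^+=(1+|\nabla\vp^+|^2)^{1/2}\,\sigma_+(F^R,n),\qquad \vp^+|_{t=0}=\vp_0,
\end{equation}
where $n$ is the unit normal of its graph. The matrix $\fc(dt)$ is invertible. By Lemma \ref{lem:prop}, $\p_t\Phi$ therefore also vanishes on the initial half-space. Lemma \ref{lem:wave} now gives $\Phi=0$ for $x_d\ge\vp^+$. Construct $F^L$ and $\vp^-$ in the same way.

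On $\Gamma_0$, the states $F_0^L$ and $F_0^R$ have the same $\kappa$, by Lemma \ref{lem:alg}(2). By \eqref{order} and Lemma \ref{lem:alg}(1),
\[
F^m=(\kappa,\chi_-(F_0^L),\chi_+(F_0^R))
\]
is an admissible state, smooth on $\Gamma_0$. It is the only state lying on both the $-$\,leaf of $F_0^L$ and the $+$\,leaf of $F_0^R$.

\subsection{Evolution of the inner traces}
Near $\Sigma^+$ use the coordinates $(\bx,z)$ with $z=x_d-\vp^+$. Put $\nu=dz$ and $L=G\nu$. Suppose that $F$ lies on the $+$\,leaf of $F^R$ at each point of $\Sigma^+$. Then $\nu$ is null and $L$ is tangent to $\Sigma^+$. By \eqref{cliff}, every form $w$ satisfies
\begin{equation}\label{tang}
\fc(\nu)\cD w=2L^a\p_aw-\fc(d\bx^a)\fc(\nu)\p_aw\qquad\text{on }\Sigma^+.
\end{equation}
Only tangential derivatives appear on the right.

\begin{lem}\label{lem:traces}
For a short time, there is a unique smooth $F$ on $\Sigma^+$ that lies on the $+$\,leaves of $F^R$, equals $F^m$ on $\Gamma_0$, and satisfies $\fc(\nu)\cD F=0$. The analogous statement holds on $\Sigma^-$.
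\end{lem}

\begin{proof}
Let $F$ be any smooth section of the leaves, extended smoothly off $\Sigma^+$. Sorting by degree,
\[
\fc(\nu)\Phi=\iota_LJ+(\nu\wedge J+\iota_LZ)+\nu\wedge Z.
\]
We claim that the first and last terms vanish. By Lemma \ref{lem:alg}(3), $F$ and $F^R$ have the same pull-back to $\Sigma^+$. This pull-back is closed, so $\nu\wedge Z=0$.

The term $\iota_LJ$ occurs only for $p=2$. The vector field $H\nu$ is tangent to all level sets of $z$, so its divergence on $\Sigma^+$ depends only on its values on $\Sigma^+$. These values are the same for $F$ and $F^R$. Since $H$ is antisymmetric, that divergence is $\nu_\beta\p_\alpha H^{\alpha\beta}$, which therefore vanishes. Contract \eqref{divH} with $\nu_\beta$. The term containing $Z$ drops out by \eqref{tt} and $\nu\wedge Z=0$. We obtain $\iota_LJ=0$, which proves the claim.

Thus $\fc(\nu)\Phi$ is a $p$-form. It is annihilated by $\fc(\nu)$, because $\fc(\nu)^2=0$. By Lemma \ref{lem:alg}(4), it is tangent to the leaf.

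Parametrize the leaves locally as $F=\mathcal F(\bx,s)$. Then $\fc(\nu)\mathcal F_s=0$. For a section $s=s(\bx)$, formula \eqref{tang} gives
\[
\fc(\nu)\cD F=2\mathcal F_s\,L^a\p_as+b(\bx,s).
\]
Taking $s$ constant shows that $b(\bx,s)$ belongs to the range of the injective map $\mathcal F_s$. So $\fc(\nu)\cD F=0$ is equivalent to an equation $L^a\p_as=\tilde b(\bx,s)$ with $\tilde b$ smooth. By Lemma \ref{lem:alg}(3), the direction of $L$ is independent of $s$ and transversal to $\{t=0\}$. We thus have an ordinary differential equation along the null generators of $\Sigma^+$. Its local solutions agree on overlaps by uniqueness, and $\Gamma_0$ is compact.
\end{proof}

\subsection{The state between the fronts}

\begin{proof}[Proof of Theorem \ref{thm2}]
The traces from Lemma \ref{lem:traces} agree on $\Gamma_0$, and $\Sigma^\pm$ moves with their speed $\sigma_\pm$. Lemma \ref{lem:rendall} gives a smooth solution of $W(F)=0$ in the wedge $\vp^-\le x_d\le\vp^+$ with these traces. It remains to prove $\Phi=0$ there.

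Let $\nu^\pm$ be the conormals of $\Sigma^\pm$. By construction, $\fc(\nu^\pm)\Phi=0$ on $\Sigma^\pm$. On $\Gamma_0$ both relations hold, so \eqref{cliff} gives $G(\nu^+,\nu^-)\Phi=0$. Two independent null covectors of a Lorentzian metric are not orthogonal. Hence $\Phi=0$ on $\Gamma_0$.

On either front, tangential differentiation of $\fc(\nu)\Phi=0$ gives $\fc(\nu)\p_a\Phi=O(\Phi)$. By \eqref{tang} and Lemma \ref{lem:prop}, $L^a\p_a\Phi=O(\Phi)$. So $\Phi=0$ on both fronts. Lemmas \ref{lem:prop} and \ref{lem:wave} then give $\Phi=0$ in the wedge. Together with $F^L$ and $F^R$, this is a two-front solution.

Consider any other two-front solution with the same datum. It solves $W=0$ in each region, and its outer parts have the Cauchy data chosen above. Apply Lemma \ref{lem:wave} to the differences, using the metric of this solution. Its outer parts are then restrictions of $F^L$ and $F^R$. Hence its fronts solve \eqref{hj2} and its analogue, and they are $\Sigma^\pm$. Its middle state equals $F^m$ on $\Gamma_0$ and satisfies $\cD F=0$, so its inner traces are those of Lemma \ref{lem:traces}. A last application of Lemma \ref{lem:wave} identifies it in the wedge.
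\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mem}]
Add periodic space variables $s^I$ and take $F=\sum_I d\phi^I\wedge ds^I$. For indices $\alpha,\beta$ of the original variables, block inversion gives
\[
\det E=\det g,\quad G^{\alpha\beta}=g^{\alpha\beta},\quad\theta^{\alpha\beta}=0,\quad\theta^{\alpha I}=-g^{\alpha\beta}\p_\beta\phi^I.
\]
So \eqref{bi} reduces to the minimal surface system, and the data satisfy the constraints.

The data and the equations are invariant under translations in $s$. They are also invariant under $F\mapsto-r^*F$, where $r$ is the reflection $s\mapsto-s$. By uniqueness, so is the solution from Theorem \ref{thm2}. It therefore has the form $\sum_I F^I\wedge ds^I$, with closed $1$-forms $F^I$ in the original variables. Integrating in time from the initial data gives a Lipschitz, piecewise smooth $\phi$ with $d\phi^I=F^I$.
\end{proof}

\appendix
\section{Cauchy and Goursat problems}

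The first lemma is the classical theory of symmetrizable systems \cite{Ka,Ma2}. Sobolev spaces are understood up to an additive constant.

\begin{lem}\label{lem:cauchy}
Let $\vp$ be smooth and let $k\ge k_0>d/2+1$ be integers. Let $g\in C([0,T];H^k)$, and let $u_0\in H^k$ take values in a compact subset of $\cU$. Then $\cL(u,\vp)=g$, $u|_{t=0}=u_0$, has a unique local solution on $\T^{d-1}\times\R$, continuous in time with values in $H^k$. Its existence time is bounded below in terms of the compact set, the $H^{k_0}$ norms of $u_0$ and $g$, and finitely many derivatives of $\vp$. The solution continues, with $H^k$ bounds, as long as it is uniformly Lipschitz and stays in a compact subset of $\cU$. Under such bounds it depends continuously in $H^{k-1}$ on $(u_0,g,\vp)$.
\end{lem}

Local existence of smooth solutions holds likewise for $W(F)=g$, since $\{t=0\}$ is spacelike. In the next two lemmas, $\Sigma^\pm=\{x_d=\vp^\pm\}$ issue from $\Gamma_0$, with $\p_t\vp^-<\p_t\vp^+$ at $t=0$.

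\begin{lem}\label{lem:wave}
Let $G$ be a smooth Lorentzian metric with $G^{00}<0$, uniformly at infinity. Let $w$ be a smooth finite energy solution of $G^{\alpha\beta}\p_\alpha\p_\beta w=O(w,\p w)$.
\begin{enumerate}
\item If $\Sigma^+$ moves with speed $\sigma_+$, and $w$ has zero Cauchy data on $\{x_d\ge\vp_0\}$, then $w=0$ on $\{x_d\ge\vp^+\}$. The same holds on the other side for $\Sigma^-$.
\item If $\Sigma^\pm$ move with speeds $\sigma_\pm$, and $w=0$ on both, then $w=0$ in the wedge between them.
\end{enumerate}
\end{lem}

\begin{proof}
Use the energy estimate with the future unit normal of $\{t=\mathrm{const}\}$ as multiplier. The flux through a null hypersurface has a sign and involves only $w$ and its tangential derivatives. It is outgoing in case (1) and zero in case (2).
\end{proof}

The last lemma is Rendall's theorem \cite{Re}. We recall the proof, which works in any dimension.

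\begin{lem}\label{lem:rendall}
Let $h^\pm$ be smooth admissible functions on $\Sigma^\pm$ that agree on $\Gamma_0$. Suppose that $\Sigma^\pm$ moves with speed $\sigma_\pm(h^\pm)$. Then, for a short time, $W(F)=0$ has a smooth solution in the wedge with $F=h^\pm$ on $\Sigma^\pm$.
\end{lem}

\begin{proof}
By finite speed of propagation we may work near $\Gamma_0$. There $r=\vp^+-x_d$, $q=x_d-\vp^-$ and $y$ are coordinates. We have $G^{rr}=0$ on $\{r=0\}$, $G^{qq}=0$ on $\{q=0\}$, and $G^{rq}\neq0$.

On $\{r=0\}$, the equation $\p_r^{l-1}W=0$ is an ordinary differential equation for $\p_r^lF$ along the generators. Its initial value is given by $h^-$. It is linear for $l\ge2$, so all these equations can be solved on a common time interval. Do the same on $\{q=0\}$.

The two families define the same Taylor series on $\Gamma_0$. Indeed, there $\p_r^i\p_q^lW=0$ determines $\p_r^{i+1}\p_q^{l+1}F$ from derivatives of lower total order in $(r,q)$. By Whitney's extension theorem, there is a smooth $F^a$ with all these derivatives. Then $W(F^a)$ vanishes to infinite order on $\Sigma^\pm$.

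Let $g$ equal $W(F^a)$ outside the wedge and $0$ inside. It is smooth for $t\ge0$. Solve $W(F)=g$ with the Cauchy data of $F^a$. Lemma \ref{lem:wave}(1), with the metric $G(F^a)$, gives $F=F^a$ outside the wedge. Hence $F=h^\pm$ on $\Sigma^\pm$.
\end{proof}

\end{document}
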